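\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{propnonumber}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\EmbF}{\mathrm{Emb}_{\mathcal{F}}(C)}
\newcommand{\DefF}{\mathrm{Def}_{\mathcal{F}}(C)}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\pr}{\mathrm{pr}}
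\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title[Smoothness of spaces of coisotropic submanifolds]{On the smoothness of spaces of coisotropic submanifolds with fixed characteristic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens showed that a compact coisotropic submanifold has no obstructed first order deformations once the diffeomorphism type of its characteristic foliation is fixed, and asked whether the resulting deformation space is smooth in a precise sense. We prove that the corresponding space of embeddings is always a Fr\'echet manifold. There are no obstructions at any order, and the local moduli space is affine. The space of unparametrized submanifolds is a Fr\'echet manifold when the foliation is Riemannian, but not in general.
\end{abstract}

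\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Weinstein's neighborhood theorem \cite{weinstein} gives a complete picture of the small deformations of a compact Lagrangian submanifold $L\subset(M,\omega)$. They form a Fr\'echet manifold modeled on the closed one-forms on $L$, and up to Hamiltonian isotopy they are parametrized by an open subset of $H^1(L)$.

For a compact coisotropic submanifold $C$, both statements break down. Its deformations are governed by an $L_\infty$-algebra \cite{ohpark}, and they can be obstructed \cite{zambon}. The situation improves if one keeps the characteristic foliation $\F$ of $C$ fixed. Let $\DefF$ be the set of coisotropic submanifolds of $M$ that are diffeomorphic to $(C,\F)$ as foliated manifolds. Two results are known about this set.
\begin{itemize}
\item Ruan \cite{ruan} treated integral coisotropic submanifolds, for which $\F$ is a fibration. He proved that their first order deformations are unobstructed, and that their local moduli space modulo Hamiltonian isotopy is affine and finite dimensional.
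\item Geudens \cite{geudens} allowed arbitrary $\F$. He identified the first order deformations within $\DefF$ as the closed foliated one-forms whose class is killed by the transverse differentiation map $d_\nu:H^1(\F)\to H^1(\F;N^*\F)$. His main theorem says that each of them is tangent to a path in $\DefF$. A contact counterpart appears in \cite{geudenstortorella}.
\end{itemize}

The theorem of Geudens deals with one tangent direction at a time. It does not describe a neighborhood of $C$, and it leaves deformations of higher order aside. In the introduction of \cite{geudens}, he asks whether $\DefF$ is smooth in a precise sense, the model being a Fr\'echet submanifold of the manifold $\Gr$ of all submanifolds of $M$ diffeomorphic to $C$.

We strengthen his theorem and answer this question. Denote by $\EmbF$ the set of embeddings $C\hookrightarrow M$ that have coisotropic image and take $\F$ to the characteristic foliation of that image. Following \cite{geudens}, we call a family in $\DefF$ smooth if it lifts locally to a smooth family in $\EmbF$.

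\begin{main}
For every compact coisotropic submanifold $C\subset(M,\omega)$, with characteristic foliation $\F$, the following hold.
\begin{enumerate}
\item $\EmbF$ is a closed Fr\'echet submanifold of the manifold of all embeddings. Every deformation of $C$ within $\DefF$ of finite or infinite order, in any number of parameters, is the jet of a smooth family in $\DefF$.
\item A neighborhood of the inclusion in $\EmbF$, modulo the paths in it whose images form a Hamiltonian isotopy, is canonically identified with a convex open subset of $\ker(d_\nu)$.
\item If $\F$ is Riemannian, then $\DefF$ is a Fr\'echet manifold. Its inclusion into $\Gr$ is smooth, and the differential at $C$ is a bijection onto the space of first order deformations.
\item If the leaves of $\F$ are compact with finite holonomy, for instance if $C$ is integral, then this inclusion maps a neighborhood of each point diffeomorphically onto a Fr\'echet submanifold of $\Gr$.
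\end{enumerate}
\end{main}

The main theorem of \cite{geudens} is the case of order one and one parameter in (1). Part (2) extends Ruan's description of the moduli space to all foliations. To our knowledge, (3) and (4) are new already for integral coisotropic submanifolds. The restrictions in these two parts cannot be removed.

\begin{propnonumber}
There are compact coisotropic submanifolds of each of the following kinds:
\begin{enumerate}[i)]
\item $\DefF$ has no Fr\'echet manifold structure compatible with its smooth families;
\item $\F$ is Riemannian, but the conclusion of (4) fails;
\item $C$ is integral, but $\DefF$ as a whole is not a submanifold of $\Gr$.
\end{enumerate}
\end{propnonumber}

We do not determine exactly for which foliations $\DefF$ is a manifold. Thm.~\ref{thm:manifold} gives a sufficient condition on the automorphism group of $\F$, and Prop.~\ref{prop:necessary} gives a necessary one.

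\bigskip

\textbf{Overview of the paper.}

Section~\ref{sec:one} fixes conventions and recalls what we need from \cite{geudens}.

In Section~\ref{sec:two}, we construct a chart on the manifold of embeddings in which the map $\Phi\mapsto\Phi^*\omega$ is affine. We combine a Moser argument, like those in \cite[Appendix]{ruan} and \cite[Rem.~3.6]{geudens}, with a version of Weinstein's chart for symplectomorphisms \cite{weinstein} along a submanifold. For $C=M$, such a decomposition goes back to Ebin and Marsden \cite{ebinmarsden}. Manifolds of isotropic embeddings are treated in \cite{gbv}.

Section~\ref{sec:three} deduces parts (1) and (2) of the Main Theorem.

Section~\ref{sec:four} proves (3) and (4). Here one has to divide $\EmbF$ by the automorphism group of $\F$. Instead of showing that a slice for this action is a manifold, we show that $\DefF$ does not change locally when it is multiplied by the group. The argument rests on Pe\l czy\'nski's decomposition method \cite{pelczynski}. It is a smooth, local relative of the factor theorem of Anderson and Schori \cite{andersonschori}. The Nash--Moser theorem is not used.

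Section~\ref{sec:five} contains the three examples of the Proposition. Two technical statements about Riemannian foliations are proved in the Appendix.

\section{Background and setup}\label{sec:one}

We begin with our conventions on manifolds of maps. After that, we describe the spaces $\EmbF$ and $\DefF$ and their first order deformations.

\subsection{Manifolds of maps}

Submanifolds of $M$ have no boundary. We assume that $C$ has positive codimension, since otherwise the Main Theorem is trivial. Spaces of maps carry the $C^\infty$-topology, and the words ``small'' and ``close'' refer to it. A \textbf{submanifold} of a Fr\'echet manifold is a subset which, in suitable charts around its points, is given by a closed linear subspace. Submanifolds are therefore locally closed and have closed tangent spaces.

We use the following facts from \cite[\S4, \S\S42--44]{km}. A map between Fr\'echet manifolds is smooth exactly when it takes smooth curves to smooth curves, and it is then continuous. The smooth curves in a space of maps or sections are the smooth one-parameter families. Consequently, compositions, inverses, pullbacks, flows and the solutions given by the finite dimensional implicit function theorem all depend smoothly on their data. To prove that a map between Fr\'echet manifolds is a local diffeomorphism at a point, we always construct its inverse.

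Let $i:C\hookrightarrow M$ be the inclusion and $\omega_C:=i^*\omega$. We identify a tubular neighborhood of $C$ with a vector bundle $p:E\to C$. Let $\Emb$ be the Fr\'echet manifold of embeddings $C\hookrightarrow M$, and let
\[
q:\Emb\to\Gr:\Phi\mapsto\Phi(C).
\]
Graphs of sections of $E$ give a chart for $\Gr$, and $\Phi\mapsto(q(\Phi),p\circ\Phi)$ is a local diffeomorphism $\Emb\to\Gr\times\Diff(C)$ at $i$. A tangent vector $X\in T_\Phi\Emb=\Gamma(\Phi^*TM)$ defines a one-form
\[
\mu(X):=\omega\big(X,d\Phi(\cdot)\big)\in\Omega^1(C),
\]
and every one-form on $C$ arises in this way.

\subsection{The spaces $\EmbF$ and $\DefF$}

Let $C$ be compact and coisotropic, with $T\F=\ker\omega_C$. For any $\Phi\in\Emb$, the kernel of $\Phi^*\omega$ has dimension at most $\operatorname{codim}C=\operatorname{rk}T\F$, with equality everywhere exactly when $\Phi(C)$ is coisotropic. A closed form is basic if and only if its contraction with $T\F$ vanishes. Hence
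\begin{equation}\label{eq:embF}
\EmbF=\{\Phi\in\Emb:\ \Phi^*\omega\text{ is basic}\}.
\end{equation}
Let $\Aut(\F)\subset\Diff(C)$ be the group of diffeomorphisms preserving $\F$. The map $q$ restricts to a surjection $q_\F:\EmbF\to\DefF$, whose fibers are the orbits of $\Aut(\F)$.

\begin{defi}\label{def:family}
A map from an open subset of $\R^m$ to $\DefF$ is a \textbf{smooth family} if it is locally of the form $t\mapsto\Phi_t(C)$, for a smooth family of embeddings $\Phi_t\in\EmbF$. A Fr\'echet manifold structure on $\DefF$ is \textbf{compatible} if the smooth maps from open subsets of Euclidean spaces into it are exactly the smooth families.
\end{defi}

This is the several parameter version of \cite[Def.~2.1]{geudens}. There is at most one compatible structure, because smoothness of the identity map can be tested on curves.

\subsection{First order deformations}

Let $r:\Omega^1(C)\to\Omega^1(\F)$ be the restriction to the leaves. If $\Phi\in\EmbF$, then $d\Phi(T\F)$ is the symplectic orthogonal of $T\Phi(C)$. So for $X\in T_\Phi\Emb$,
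\begin{equation}\label{eq:tangent}
X\text{ is tangent to }\Phi(C)\iff r(\mu(X))=0.
\end{equation}
We use $r\circ\mu$ to identify $T_C\Gr$ with $\Omega^1(\F)$. This differs by a sign from the identification in \cite{geudens}. Consider the closed subspace
\[
\mathcal Z:=\{\theta\in\Omega^1(C):\ d\theta\text{ is basic}\}\subset\Omega^1(C).
\]
The map $d_\nu:H^1(\F)\to H^1(\F;N^*\F)$ takes $[r(\theta)]$ to the class of $V\mapsto\iota_Vd\theta$. A \textbf{first order deformation} of $C$ within $\DefF$ is a $d_\F$-closed form $\beta\in\Omega^1(\F)$ with $d_\nu[\beta]=0$.

\begin{lemma}[{\cite[Lemma~2.12]{geudens}}]\label{lem:first}
The space of first order deformations is $r(\mathcal Z)$.
\end{lemma}

In particular, the map $\mathcal Z\to\ker(d_\nu):\theta\mapsto[r(\theta)]$ is surjective. We give $\ker(d_\nu)$ the quotient topology, which we do not claim to be Hausdorff. This space can be infinite dimensional \cite[Ex.~4.4]{geudens}.

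\section{A linearizing chart for the pullback map}\label{sec:two}

In this section, $C\subset(M,\omega)$ is any compact submanifold. We make no assumption on the rank of $\omega_C$. Set $\mathcal V:=\Omega^1(C)\oplus\Gamma(E^*)$.

\begin{thm}\label{thm:chart}
There is a diffeomorphism $\mathcal X$ from a convex open neighborhood $\mathcal U$ of $0\in\mathcal V$ onto an open neighborhood of $i\in\Emb$, with $\mathcal X(0)=i$, such that:
\begin{enumerate}[i)]
\item $\mathcal X(\theta,\sigma)^*\omega=\omega_C+d\theta$ for all $(\theta,\sigma)\in\mathcal U$;
\item for every smooth path $\Phi_t=\mathcal X(\theta_t,\sigma_t)$, the one-forms $\mu(\dot\Phi_t)-\dot\theta_t$ are exact.
\end{enumerate}
\end{thm}

To prove ii), we keep track of symplectic areas. Fix a neighborhood of $i$ that is convex in some chart of $\Emb$. For $\Phi$ in this neighborhood and a loop $c$ in $C$, put
\begin{equation}\label{eq:action}
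A_c(\Phi):=\int_0^1\Big(\int_c\mu(\dot\Phi_t)\Big)dt,
\end{equation}
where $\Phi_t$ is a path from $i$ to $\Phi$ in the neighborhood. This is the symplectic area of the cylinder swept out by $c$, so by Stokes' theorem it does not depend on the path. All paths below stay in the fixed neighborhood once the data are small enough.

The first lemma describes the embeddings that induce the same two-form as a given one.

\begin{lemma}\label{lem:weinstein}
There is a smooth map $(v,\Phi)\mapsto F_v(\Phi)\in\Emb$, defined near $(0,i)\in\mathcal V\times\Emb$ and satisfying $F_0(\Phi)=\Phi$, with the following properties.
\begin{enumerate}[i)]
\item The map $(v,\Phi)\mapsto(\Phi,F_v(\Phi))\in\Emb\times\Emb$ is a local diffeomorphism at $(0,i)$.
\item For $v=(\theta,\sigma)$, we have $F_v(\Phi)^*\omega=\Phi^*\omega$ if and only if $d\theta=0$.
\item In that case, $A_c(F_v(\Phi))=A_c(\Phi)+\int_c\theta$ for every loop $c$.
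\end{enumerate}
\end{lemma}

\begin{proof}
For $v=(\theta,\sigma)$, let $\ell_\sigma$ be the fiberwise linear function on $E$ defined by $\sigma$, and set
\[
\xi_v:=p^*\theta+d\ell_\sigma\in\Omega^1(E).
\]
Extensions of this kind are used at the infinitesimal level in \cite{hallervizman}. We need them along a varying map.

\medskip
\noindent\underline{Claim:} Let $\Psi:C\to E$ be such that $f:=p\circ\Psi$ is a diffeomorphism, and let $a:C\to T^*E$ cover $\Psi$. Then $a=\xi_v\circ\Psi$ for a unique $v\in\mathcal V$, which depends smoothly on $a$.

\smallskip
Indeed, $T_{\Psi(x)}E$ is the direct sum of the vertical space $E_{f(x)}$ and the image of $d\Psi_x$. On these two summands, the equation $a=\xi_v\circ\Psi$ reads
\begin{equation}\label{eq:solve}
a(x)|_{E_{f(x)}}=\sigma(f(x)),\qquad a^*\lambda=f^*\theta+d(\ell_\sigma\circ\Psi),
\end{equation}
where $\lambda$ is the tautological one-form on $T^*E$. The first equation determines $\sigma$, and then the second determines $\theta$. This proves the claim.

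\medskip
Apply the Lagrangian neighborhood theorem \cite{weinstein} to the diagonal in $E\times E$. It gives a fiberwise convex neighborhood $W$ of the zero section of $\pi:T^*E\to E$ and an open embedding $(\pi_0,\pi_1):W\to E\times E$, such that $\pi_0=\pi_1=\pi$ on the zero section and
\begin{equation}\label{eq:weinstein}
\pi_1^*\omega-\pi_0^*\omega=d\lambda.
\end{equation}
Fix a closed disk bundle $D\subset E$. For small $v$, the map $\pi_0\circ\xi_v|_D$ is close to the inclusion of $D$. So it is an embedding, and its image contains a fixed neighborhood of $C$. For $\Phi$ close to $i$, we define
\[
\Psi:=(\pi_0\circ\xi_v|_D)^{-1}\circ\Phi,\qquad a:=\xi_v\circ\Psi,\qquad F_v(\Phi):=\pi_1\circ a.
\]
Then $(\pi_0,\pi_1)\circ a=(\Phi,F_v(\Phi))$. Conversely, given $(\Phi,\Phi')$ close to $(i,i)$, set $a:=(\pi_0,\pi_1)^{-1}\circ(\Phi,\Phi')$ and $\Psi:=\pi\circ a$. Since $\Psi$ is close to $i$, the claim yields a small $v$ with $a=\xi_v\circ\Psi$. These two constructions are smooth and inverse to each other, which proves i).

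By \eqref{eq:solve} and \eqref{eq:weinstein}, we have $F_v(\Phi)^*\omega-\Phi^*\omega=d(a^*\lambda)=f^*d\theta$. This gives ii).

For iii), consider the paths $\pi_0\circ(ta)$ and $\pi_1\circ(ta)$, $t\in[0,1]$. They start at $\Psi$ and end at $\Phi$ and $F_v(\Phi)$, respectively. Integrating \eqref{eq:weinstein} over the cylinder $(t,u)\mapsto ta(c(u))$ gives
\[
A_c(F_v(\Phi))-A_c(\Phi)=\int_ca^*\lambda=\int_cf^*\theta.
\]
If $\theta$ is closed, this equals $\int_c\theta$, because $f$ is homotopic to the identity.
\end{proof}

The second lemma realizes all small exact perturbations of $\omega_C$ at once.

\begin{lemma}\label{lem:moser}
There is a smooth map $\Lambda$ from a neighborhood of $0\in\Omega^1(C)$ to $\Emb$ such that $\Lambda(0)=i$ and
\[
\Lambda(\theta)^*\omega=\omega_C+d\theta,\qquad A_c(\Lambda(\theta))=\int_c\theta\quad\text{for every loop }c.
\]
\end{lemma}

\begin{proof}
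Fix a compactly supported function $\chi$ on $E$ that equals $1$ near $C$, and put $\hat\theta:=\chi\,p^*\theta\in\Omega^1(M)$. For small $\theta$, the forms $\omega_t:=\omega+t\,d\hat\theta$ are symplectic for $t\in[0,1]$. Let $g_t$ be the flow of the compactly supported vector field $Y_t$ defined by $\iota_{Y_t}\omega_t=-\hat\theta$. Then $g_t^*\omega_t=\omega$. The path $\Phi_t:=g_t^{-1}\circ i$ has velocity $-dg_t^{-1}(Y_t\circ i)$, so
\[
\Phi_t^*\omega=i^*\omega_t=\omega_C+t\,d\theta,\qquad\mu(\dot\Phi_t)=-i^*(\iota_{Y_t}\omega_t)=\theta.
\]
Hence $\Lambda(\theta):=\Phi_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:chart}]
Choose a metric on $C$. By Hodge theory, each one-form splits continuously as $\theta=\theta'+\theta''$ with $\theta'$ closed and $\theta''$ coexact. Moreover, $d$ is an isomorphism of Fr\'echet spaces from the coexact one-forms onto $d\Omega^1(C)$. Define
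\[
\mathcal X(\theta,\sigma):=F_{(\theta',\sigma)}\big(\Lambda(\theta'')\big).
\]
The two lemmas give $\mathcal X(\theta,\sigma)^*\omega=\omega_C+d\theta$ and $A_c(\mathcal X(\theta,\sigma))=\int_c\theta$. The first equality is i). Differentiating the second along a path shows that $\mu(\dot\Phi_t)-\dot\theta_t$ integrates to zero over every loop, which is ii).

It remains to invert $\mathcal X$. An embedding $\Phi$ close to $i$ is homotopic to $i$. So $\Phi^*\omega-\omega_C$ has a unique coexact primitive $\theta''$, which is small. By Lemma~\ref{lem:weinstein}~i), there is a unique small $(\theta',\sigma)\in\mathcal V$ with $\Phi=F_{(\theta',\sigma)}(\Lambda(\theta''))$. The embeddings $\Phi$ and $\Lambda(\theta'')$ induce the same two-form, so $\theta'$ is closed by Lemma~\ref{lem:weinstein}~ii). The smooth map $\Phi\mapsto(\theta'+\theta'',\sigma)$ is therefore a local inverse of $\mathcal X$.
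\end{proof}

\begin{remark}\label{rem:product}
The proof shows that, near $i$, the map $\Phi\mapsto\Phi^*\omega$ is the first projection of a product
\[
\Emb\cong\big(\omega_C+d\Omega^1(C)\big)\times\Omega^1_{cl}(C)\times\Gamma(E^*).
\]
In particular, if $C$ is coisotropic, the space of \emph{all} coisotropic embeddings is locally the product of a Fr\'echet space with the set of forms in $\omega_C+d\Omega^1(C)$ that have the same constant rank as $\omega_C$.
\end{remark}

\section{Unobstructedness to all orders and the local moduli space}\label{sec:three}

From now on, $C$ is compact and coisotropic. In this section its characteristic foliation is arbitrary, and we prove parts (1) and (2) of the Main Theorem.

\subsection{Deformations of arbitrary order}

\begin{thm}\label{thm:emb}
The set $\EmbF$ is a closed Fr\'echet submanifold of $\Emb$. The map $\mathcal X$ takes $\mathcal U\cap(\mathcal Z\oplus\Gamma(E^*))$ diffeomorphically onto an open neighborhood $\mathcal O$ of $i$ in $\EmbF$, and
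\[
T_i\EmbF=\{X\in T_i\Emb:\ \mu(X)\in\mathcal Z\}.
\]
\end{thm}

\begin{proof}
The set is closed by \eqref{eq:embF}. By Thm.~\ref{thm:chart}~i), the embedding $\mathcal X(\theta,\sigma)$ lies in $\EmbF$ if and only if $\theta\in\mathcal Z$. So $\mathcal X$ is a submanifold chart at $i$. The same argument applies at any $\Phi\in\EmbF$, after identifying $C$ with $\Phi(C)$. The formula for the tangent space follows from Thm.~\ref{thm:chart}~ii), since $\mathcal Z$ contains the exact forms.
\end{proof}

\begin{defi}
Let $1\le k\le\infty$. Let $\Phi_t\in\Emb$ be a smooth family, defined for $t$ near $0\in\R^m$, with $\Phi_0=i$. Suppose that for each $V\in\Gamma(T\F)$, the $k$-jet of $\iota_V\Phi_t^*\omega$ at $t=0$ vanishes. We then call the $k$-jet of $t\mapsto\Phi_t(C)$ a \textbf{deformation of order $k$} of $C$ within $\DefF$.
\end{defi}

For $k=m=1$, the condition says that $\frac{d}{dt}|_{t=0}\Phi_t^*\omega=d\mu(\dot\Phi_0)$ is basic. By Lemma~\ref{lem:first}, we recover the first order deformations. So the next result contains \cite[Thm.~3.5]{geudens}.

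\begin{cor}\label{cor:orders}
For $1\le k\le\infty$, every deformation of order $k$ is the $k$-jet of a smooth family in $\DefF$.
\end{cor}

\begin{proof}
Write $\Phi_t=\mathcal X(\theta_t,\sigma_t)$. Since $\iota_Vd\theta_t=\iota_V\Phi_t^*\omega$, the Taylor coefficients of $\theta_t$ up to order $k$ lie in $\mathcal Z$. Hence there is a smooth family $\tilde\theta_t\in\mathcal Z$ with the same $k$-jet as $\theta_t$. For finite $k$, take the Taylor polynomial. For $k=\infty$, use Borel's theorem, by which every formal power series with coefficients in a Fr\'echet space is the Taylor series of a smooth map into that space. The family $\mathcal X(\tilde\theta_t,\sigma_t)$ lies in $\EmbF$ and has the same $k$-jet as $\Phi_t$.
\end{proof}

\subsection{Hamiltonian equivalence}

Let $\mathcal O$ be as in Thm.~\ref{thm:emb}. For $\Phi_0,\Phi_1\in\mathcal O$, write $\Phi_0\sim\Phi_1$ if they are joined by a smooth path $\Phi_t$ in $\mathcal O$ such that $\Phi_t(C)=h_t(\Phi_0(C))$ for a compactly supported Hamiltonian isotopy $h_t$ of $M$. This is a local notion, since the parametrizations must stay in $\mathcal O$. Define
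\[
\Flux:\mathcal O\to\ker(d_\nu):\Phi\mapsto\Big[r\Big(\int_0^1\mu(\dot\Phi_t)\,dt\Big)\Big],
\]
where now $\Phi_t$ is any smooth path in $\mathcal O$ from $i$ to $\Phi$.

\begin{thm}\label{thm:moduli}
The map $\Flux$ is well-defined, and $\Phi_0\sim\Phi_1$ holds if and only if $\Flux(\Phi_0)=\Flux(\Phi_1)$. It induces a homeomorphism from $\mathcal O/\!\sim$ onto a convex open neighborhood of $0$ in $\ker(d_\nu)$.
\end{thm}

\begin{proof}
Let $\Phi_t=\mathcal X(\theta_t,\sigma_t)$ be a smooth path in $\mathcal O$. By Thm.~\ref{thm:chart}~ii) and Hodge theory,
\begin{equation}\label{eq:flux}
\mu(\dot\Phi_t)=\dot\theta_t+df_t
\end{equation}
for a smooth family of functions $f_t$. Hence $\Flux(\mathcal X(\theta,\sigma))=[r(\theta)]$, whichever path is used. In the chart, $\Flux$ is thus the restriction of an open linear surjection to a convex open set. It only remains to identify its fibers. For this we use the usual description of Hamiltonian paths, cf.~\cite{ruan}, \cite{schatzzambon}, with the convention $\iota_{X_H}\omega=dH$.

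Suppose that $\Phi_t(C)=h_t(\Phi_0(C))$, where $h_t$ is generated by $H_t$. Then $\dot\Phi_t-X_{H_t}\circ\Phi_t$ is tangent to $\Phi_t(C)$. By \eqref{eq:tangent} and \eqref{eq:flux}, we get $r(\dot\theta_t)=d_\F(H_t\circ\Phi_t-f_t)$. Integrating over $t$ gives $[r(\theta_0)]=[r(\theta_1)]$.

Conversely, suppose that $r(\theta_1-\theta_0)=d_\F u$. Let $(\theta_t,\sigma_t)$ be the line segment between the two given points, and let $f_t$ be as in \eqref{eq:flux}. Choose a smooth, compactly supported family $H_t\in C^\infty(M)$ with $H_t\circ\Phi_t=u+f_t$. Then $r(\mu(\dot\Phi_t-X_{H_t}\circ\Phi_t))=0$. By \eqref{eq:tangent}, the vector field $\partial_t+X_{H_t}$ is tangent to $\bigcup_t\{t\}\times\Phi_t(C)$. So the flow of $X_{H_t}$ takes $\Phi_0(C)$ to $\Phi_t(C)$.
\end{proof}

The formula defining $\Flux$ does not involve the chart. The flux maps attached to two such neighborhoods in $\EmbF$ therefore differ by a locally constant translation on the overlap. In this sense, the affine structure on the local moduli space is canonical. For integral $C$, this is the affine structure of \cite[Thm.~1]{ruan}.

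\section{The manifold structure on $\DefF$}\label{sec:four}

We now pass from embeddings to their images. We first isolate a property of $\Aut(\F)$ which makes $\DefF$ a manifold, and which holds for Riemannian foliations. We then turn to foliations with compact leaves.

\subsection{Foliations whose automorphism group splits}

Let $\hh\subset\mathfrak X(C)$ be the closed subspace of vector fields $X$ with $[X,\Gamma(T\F)]\subset\Gamma(T\F)$.

\begin{defi}\label{def:split}
We say that $\Aut(\F)$ \textbf{splits} if there are a closed complement $\kk$ to $\hh$ in $\mathfrak X(C)$ and a diffeomorphism $e$ from a neighborhood of $0\in\mathfrak X(C)$ onto a neighborhood of $\Id=e(0)$ in $\Diff(C)$, such that:
\begin{enumerate}[a)]
\item $e(X)\in\Aut(\F)$ if and only if $X\in\hh$;
\item the map $\kk\times\hh\to\Diff(C):(Y,X)\mapsto e(Y)\circ e(X)$ is a local diffeomorphism at $0$.
\end{enumerate}
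\end{defi}

A foliation has a \textbf{transverse connection} if it is defined by local submersions to manifolds with linear connections, in such a way that the transition maps preserve the connections. It is \textbf{Riemannian} if the same holds with Riemannian metrics in place of connections. The following is proved in \S\ref{app:split}.

\begin{prop}\label{prop:split}
The group $\Aut(\F)$ splits if $\F$ is Riemannian. It also splits if $\F$ has a transverse connection and a dense leaf.
\end{prop}

In the Riemannian case, $\Aut(\F)$ is already known to be a Lie group \cite{mnr}; we also need the product decomposition b). The second case covers the suspension foliations of \cite[Ex.~4.6]{geudens}. Part (3) of the Main Theorem follows from Prop.~\ref{prop:split} and the next result.

\begin{thm}\label{thm:manifold}
If $\Aut(\F)$ splits, then $\DefF$ has a compatible structure of Hausdorff Fr\'echet manifold. The map $q_\F$ is smooth and has smooth local sections. The inclusion $\DefF\hookrightarrow\Gr$ is smooth, and its differential at $C$ is injective with image $r(\mathcal Z)$.
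\end{thm}

The key point is that $\Gr$ absorbs an extra factor, in a way that only moves submanifolds by Hamiltonian diffeomorphisms. This holds for any $\F$.

\begin{lemma}\label{lem:absorb}
Let $\bb$ be a complemented closed subspace of $\mathfrak X(C)$. There is a smooth family $h_{C',X}$ of Hamiltonian diffeomorphisms of $M$, supported in a fixed compact set and defined for $(C',X)$ near $(C,0)\in\Gr\times\bb$, such that $h_{C,0}=\Id$ and
\[
\Sigma:\Gr\times\bb\to\Gr:(C',X)\mapsto h_{C',X}(C')
\]
is a local diffeomorphism at $(C,0)$.
\end{lemma}

\begin{proof}
Choose coordinates centered at a point of $C$ in which $\omega=\sum_{j=1}^ndx_j\wedge dy_j$ and $C=\{y_1=\dots=y_l=0\}$, where $l\ge1$. For small $\epsilon>0$ and $u\in I:=[0,\epsilon]$, consider the disk
\[
D_u:=\{x=(u,0,\dots,0),\ y_{l+1}=\dots=y_n=0,\ |y|\le\epsilon\}.
\]
A submanifold $C'$ close to $C$ meets each $D_u$ transversely in a single point near its center. Let $\rho(C')(u)$ be the $y_1$-coordinate of that point. This defines a smooth map $\rho$ from a neighborhood of $C\in\Gr$ to $C^\infty(I)$, with $\rho(C)=0$.

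Fix a continuous linear extension operator $C^\infty(I)\to C^\infty(\R):w\mapsto\tilde w$, see \cite{seeley}. Fix also a cutoff function $\chi$, compactly supported in the coordinate domain and equal to $1$ near $\bigcup_uD_u$. Let $T_w$ be the time-one flow of the Hamiltonian $-\chi\int_0^{x_1}\tilde w(u)\,du$. Then $T_{-w}=T_w^{-1}$. Near the disks, the Hamiltonian vector field is $\tilde w(x_1)\partial_{y_1}$. So for $w$ small and $C'$ close to $C$,
\begin{equation}\label{eq:translate}
\rho(T_w(C'))=\rho(C')+w.
\end{equation}

\medskip
\noindent\underline{Claim:} There is an isomorphism of Fr\'echet spaces $L:C^\infty(I)\oplus\bb\to C^\infty(I)$.

\smallskip
For a Fr\'echet space $\mathfrak a$, let $\s(\mathfrak a)$ be the space of rapidly decreasing sequences in $\mathfrak a$, and put $\s:=\s(\R)$. We have $C^\infty(I)\cong\s$ by \cite[\S29]{meisevogt}. We have $\mathfrak X(C)\cong\s$ by expansion in eigensections of a Laplacian, whose eigenvalues grow like a positive power of their index. Enumerating $\mathbb N^2$ along diagonals gives $\s(\s)\cong\s$. Write $\mathfrak X(C)=\bb\oplus\mathfrak c$. Splitting off the first term of a sequence, we obtain
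\[
\s\cong\s(\mathfrak X(C))\cong\s(\bb)\oplus\s(\mathfrak c)\cong\bb\oplus\s(\bb)\oplus\s(\mathfrak c)\cong\bb\oplus\s.
\]
This is Pe\l czy\'nski's argument \cite{pelczynski}, and it proves the claim.

\medskip
Now set $h_{C',X}:=T_{L(\rho(C'),X)}\circ T_{-\rho(C')}$. By \eqref{eq:translate}, we have $\rho(\Sigma(C',X))=L(\rho(C'),X)$. Given $C''$ close to $C$, write $(w,X):=L^{-1}(\rho(C''))$. Using \eqref{eq:translate} again, we see that
\[
C''\mapsto\big(T_w\circ T_{-\rho(C'')}(C''),X\big)
\]
is a smooth local inverse of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:manifold}]
For $\Phi\in\EmbF$ close to $i$, write $p\circ\Phi=e(Y_\Phi)\circ e(X_\Phi)$ with small $Y_\Phi\in\kk$ and $X_\Phi\in\hh$. By Def.~\ref{def:split}, the vector field $X_\Phi$ depends smoothly on $\Phi$, and
\begin{equation}\label{eq:equivariant}
e(X_{\Phi\circ\psi})=e(X_\Phi)\circ\psi\qquad\text{for }\psi\in\Aut(\F)\text{ close to }\Id.
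\end{equation}
If $\Phi,\Phi'\in\EmbF$ are close to $i$ and have the same image, then $\Phi'=\Phi\circ\psi$, where $\psi=(p\circ\Phi)^{-1}\circ(p\circ\Phi')\in\Aut(\F)$ is close to $\Id$. So \eqref{eq:equivariant} shows that $\Phi\mapsto(q(\Phi),X_\Phi)$ is injective near $i$.

\smallskip
\emph{Step 1: a parametrization.} Apply Lemma~\ref{lem:absorb} with $\bb=\hh$. Composition with a symplectomorphism preserves $\EmbF$. So we can define, for $\Phi\in\EmbF$ close to $i$,
\[
\gamma(\Phi):=h_{q(\Phi),X_\Phi}\circ\Phi\in\EmbF,\qquad\kappa(\Phi):=q_\F(\gamma(\Phi))=\Sigma(q(\Phi),X_\Phi).
\]
The map $\gamma$ is smooth and fixes $i$. The map $\kappa$ is injective on an open neighborhood $\mathcal O_1$ of $i$.

In the other direction, for $\Phi\in\EmbF$ close to $i$, put
\[
(C',X):=\Sigma^{-1}(q(\Phi)),\qquad\Phi':=h_{C',X}^{-1}\circ\Phi,\qquad\delta(\Phi):=\Phi'\circ e(X_{\Phi'})^{-1}\circ e(X).
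\]
Then $\delta$ is a smooth map to $\EmbF$ fixing $i$. The embedding $\delta(\Phi)$ has image $C'$, and $X_{\delta(\Phi)}=X$ by \eqref{eq:equivariant}. Hence, on an open neighborhood $\mathcal O_2$ of $i$ with $\delta(\mathcal O_2)\subset\mathcal O_1$,
\begin{equation}\label{eq:kappadelta}
\kappa\circ\delta=q_\F.
\end{equation}
Choose an open neighborhood $\mathcal O_3\subset\mathcal O_1$ of $i$ with $\gamma(\mathcal O_3)\subset\mathcal O_2$. On $\mathcal O_3$ we have $\kappa\circ\delta\circ\gamma=\kappa$, and so $\delta\circ\gamma=\Id$. Together with \eqref{eq:kappadelta}, this gives
\[
q_\F^{-1}(\kappa(\mathcal O_3))=\big(\mathcal O_2\cap\delta^{-1}(\mathcal O_3)\big)\cdot\Aut(\F).
\]
This set is open in $\EmbF$. The map $\kappa^{-1}\circ q_\F$ is smooth on it, since for each fixed $\psi\in\Aut(\F)$ it is given by $\Phi\circ\psi\mapsto\delta(\Phi)$.

\smallskip
\emph{Step 2: the atlas.} Whether $\Aut(\F)$ splits depends only on the foliated manifold $(C,\F)$. So Step 1 can be carried out around any element of $\EmbF$. We obtain injections $\kappa:\mathcal O_3\to\DefF$, defined on Fr\'echet manifolds by Thm.~\ref{thm:emb}, whose images cover $\DefF$. A transition map has the form $(\tilde\kappa^{-1}\circ q_\F)\circ\gamma$. By Step 1, it has open domain and is smooth. So $\DefF$ is a Fr\'echet manifold.

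For this structure, $q_\F$ is smooth and has the smooth local sections $\gamma\circ\kappa^{-1}$. This implies compatibility. It also implies that the inclusion into $\Gr$ is smooth, and hence that $\DefF$ is Hausdorff.

\smallskip
\emph{Step 3: the differential.} The map $dq_\F:T_i\EmbF\to T_C\DefF$ is surjective. Its composition with the differential of the inclusion is $r\circ\mu$, which has image $r(\mathcal Z)$ by Thm.~\ref{thm:emb}. For injectivity, let $X\in T_i\EmbF$ satisfy $r(\mu(X))=0$. By \eqref{eq:tangent}, $X$ is a vector field on $C$. The form $\pounds_X\omega_C=d\mu(X)$ is basic, so
\[
\iota_{[V,X]}\omega_C=\iota_V\pounds_X\omega_C=0\qquad\text{for all }V\in\Gamma(T\F).
\]
Thus $X\in\hh$. Its flow lies in $\Aut(\F)$, and therefore $dq_\F(X)=0$.
\end{proof}

\subsection{Foliations with compact leaves}

Assume now that the leaves of $\F$ are compact with finite holonomy. The leaf space is then an orbifold, so $\F$ is Riemannian and Thm.~\ref{thm:manifold} applies. Put $\mathcal B:=\omega_C+d\Omega^1(C)$. The next lemma says that the forms in $\mathcal B$ which can be made basic by a small diffeomorphism constitute a submanifold. We prove it in \S\ref{app:compact}.

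\begin{lemma}\label{lem:forms}
There are a submanifold $\mathcal P\subset\mathcal B$ through $\omega_C$ and a smooth map $\mathcal P\to\Diff(C):\eta\mapsto g_\eta$, with $g_{\omega_C}=\Id$, such that:
\begin{enumerate}[i)]
\item $g_\eta^*\eta$ is basic for all $\eta\in\mathcal P$;
\item if $(\eta,g)\in\mathcal B\times\Diff(C)$ is close to $(\omega_C,\Id)$ and $g^*\eta$ is basic, then $\eta\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{thm}\label{thm:compact}
If the leaves of $\F$ are compact with finite holonomy, then the inclusion $\DefF\hookrightarrow\Gr$ maps a neighborhood of each point diffeomorphically onto a submanifold.
\end{thm}

\begin{proof}
It suffices to work near $C$. For $(\eta,g)$ close to $(\omega_C,\Id)$, we have
\begin{equation}\label{eq:invariant}
\eta\in\mathcal P\iff g^*\eta\in\mathcal P.
\end{equation}
Indeed, if $\eta\in\mathcal P$, then the small diffeomorphism $g^{-1}\circ g_\eta$ pulls back $g^*\eta$ to a basic form. The converse follows by using $g^{-1}$ in place of $g$. Consider the sets
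\[
\mathcal Q:=\{\Phi\in\Emb:\Phi^*\omega\in\mathcal P\},\qquad\mathcal A:=\{\mathrm{Graph}(\alpha):\alpha\in\Gamma(E),\ \alpha^*\omega\in\mathcal P\}\subset\Gr.
\]
By Rem.~\ref{rem:product}, $\mathcal Q$ is a submanifold near $i$. Apply Lemma~\ref{lem:absorb} with $\bb=\mathfrak X(C)$. Then
\[
K:\Emb\to\Gr:\Phi\mapsto\Sigma\big(q(\Phi),e^{-1}(p\circ\Phi)\big)
\]
is a local diffeomorphism at $i$. The submanifold $K(\Phi)$ is the graph of a section $\alpha=h\circ\Phi\circ g$, where $h$ is a symplectomorphism and $g\in\Diff(C)$ is close to $\Id$. Hence $\alpha^*\omega=g^*\Phi^*\omega$. By \eqref{eq:invariant}, the map $K$ matches $\mathcal Q$ with $\mathcal A$. So $\mathcal A$ is a submanifold near $C$.

Let $\Phi\in\EmbF$ be close to $i$, with image $\mathrm{Graph}(\alpha)$. Then $p\circ\Phi$ pulls back $\alpha^*\omega$ to the basic form $\Phi^*\omega$, so $\Phi(C)\in\mathcal A$. Using a local section of $q_\F$ through $i$, we see that the inclusion maps a neighborhood of $C\in\DefF$ smoothly into $\mathcal A$. A smooth local inverse is given by $\mathrm{Graph}(\alpha)\mapsto q_\F(\alpha\circ g_{\alpha^*\omega})$.
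\end{proof}

This completes the proof of the Main Theorem, up to the two statements deferred to the Appendix.

\section{Limits of the smoothness results}\label{sec:five}

This section proves the Proposition from the Introduction. By Gotay's theorem \cite{gotay}, a manifold with a closed two-form of constant rank embeds coisotropically into a symplectic manifold. So in each example we only specify $(C,\omega_C)$.

\subsection{A deformation space that is not a manifold}

Let $\Aut_0(\F)$ be the normal subgroup of those elements of $\Aut(\F)$ that are joined to $\Id$ by a smooth path in $\Aut(\F)$.

\begin{prop}\label{prop:necessary}
If $\DefF$ has a compatible Fr\'echet manifold structure, then $\Aut_0(\F)$ contains a neighborhood of $\Id$ in $\Aut(\F)$.
\end{prop}

\begin{proof}
The map $q_\F$ takes smooth curves to smooth curves, so it is continuous. Identify a neighborhood $\mathcal W$ of $C\in\DefF$ with a convex open subset of a Fr\'echet space, with $C$ as the origin. By Thm.~\ref{thm:emb}, we can choose a neighborhood $\mathcal O\subset q_\F^{-1}(\mathcal W)$ of $i$ that is convex in a chart.

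Let $\psi\in\Aut(\F)$ be so close to $\Id$ that $i\circ\psi\in\mathcal O$, and let $\Phi_t$ be the segment from $i$ to $i\circ\psi$. Then $C_{u,t}:=u\cdot q_\F(\Phi_t)$ defines a smooth family on a neighborhood of the square $[0,1]^2$. It equals $C$ on the three sides $u=0$, $t=0$ and $t=1$.

Consider the sets $q_\F^{-1}(C_{u,t})/\Aut_0(\F)$. A local lift of the family identifies them with $\Aut(\F)/\Aut_0(\F)$. Two local lifts differ by a smooth family in $\Aut(\F)$, whose class modulo $\Aut_0(\F)$ is locally constant. So these sets form a covering space of the square, which must be trivial. Now $[i]$ is a continuous section over the three sides above, and $[\Phi_t]$ is a continuous section over the side $u=1$. They agree at $(1,0)$, hence also at $(1,1)$. This means that $\psi\in\Aut_0(\F)$.
\end{proof}

It is known that $\Aut(\F)$ need not be a Lie group \cite{mnr}. We need a transversely symplectic foliation that violates the conclusion of Prop.~\ref{prop:necessary}.

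\begin{ex}\label{ex:wild}
Choose disjoint closed round disks $D_1,D_2,\ldots$ in $\T^2$. We first construct area preserving diffeomorphisms $\phi_n$, supported in the interior of $D_n$, and integers $2\le k_1<k_2<\cdots$ such that:
\begin{itemize}
\item $\|\phi_n-\Id\|_{C^n}\le2^{-n}$;
\item $\phi_n$ has a point $z_n\in D_n$ of minimal period $k_n$ that is an isolated fixed point of $\phi_n^{k_n}$.
\end{itemize}
Take a radial Hamiltonian supported in the interior of $D_n$ that generates the standard rotation on a smaller disk $D_n'$. Let $R$ be its flow at time $2\pi/k_n$, with $k_n$ large. Pick a disk $\Delta\subset D_n'$, centered at a point $z_n$, such that $\Delta,R(\Delta),\dots,R^{k_n-1}(\Delta)$ are disjoint. Let $S$ be an area preserving diffeomorphism close to $\Id$, supported in $\Delta$, which is a non-trivial rotation near $z_n$. Then $\phi_n:=R\circ S$ satisfies $\phi_n^{k_n}=S$ on $\Delta$, and it has the required properties.

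Let $\phi$ be the area preserving diffeomorphism of $\T^2$ that equals $\phi_n$ on $D_n$ and the identity elsewhere. It is smooth by the first property. Let $C$ be the quotient of $\R\times\T^2$ by $\tau(t,z):=(t+1,\phi(z))$. The area form descends to a closed two-form $\omega_C$ with kernel spanned by $\partial_t$. So $C$ is a hypersurface in a symplectic four-manifold. Since $\phi_n$ commutes with $\phi$, the maps $\Id\times\phi_n$ descend to elements $\psi_n\in\Aut(\F)$, and $\psi_n\to\Id$.

We claim that $\psi_n\notin\Aut_0(\F)$. Otherwise, lift a path in $\Aut(\F)$ from $\Id$ to $\psi_n$ to an isotopy of $\R\times\T^2$ starting at the identity. The lift commutes with $\tau$, permutes the lines $\R\times\{z\}$, and ends at $\tau^j\circ(\Id\times\phi_n)$ for some $j\in\mathbb Z$. It induces a path of diffeomorphisms of $\T^2$ commuting with $\phi$, from $\Id$ to $\phi^j\circ\phi_n$. Such a path fixes the isolated fixed points of every iterate of $\phi$. Hence $\phi^j(\phi_n(z_m))=z_m$ for all $m$. For $m\neq n$, this says that $k_m$ divides $j$, and so $j=0$. For $m=n$, we then get $\phi_n(z_n)=z_n$, a contradiction.

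By Prop.~\ref{prop:necessary}, $\DefF$ has no compatible Fr\'echet manifold structure.
\end{ex}

\subsection{Deformation spaces that are not submanifolds}

The next example shows that Thm.~\ref{thm:compact} does not extend to all Riemannian foliations. The effect of Liouville numbers on coisotropic deformations was studied by Kieserman \cite{kieserman}.

\begin{ex}
Let $C=\R^3/\mathbb Z^3$ and $\omega_C=\iota_V(dx_1\wedge dx_2\wedge dx_3)$, where $V=(1,a,b)$ is constant. Assume that $1,a,b$ are rationally independent and that $a$ is a Liouville number. The foliation is Riemannian with dense leaves. The basic two-forms are the constant multiples of $\omega_C$, which is not exact. So $\mathcal Z$ consists of the closed one-forms. Identifying $\Omega^1(\F)$ with $C^\infty(C)$ by evaluation on $V$, we get
\[
r(\mathcal Z)=\R+V(C^\infty(C)).
\]
This space contains all trigonometric polynomials, so it is dense. Choose $n_j\in\mathbb Z^3$ with $2\le|n_1|<|n_2|<\cdots$ and $|n_j\cdot V|\le|n_j|^{-j}$. The function $\sum_j(n_j\cdot V)\cos(2\pi n_j\cdot x)$ is smooth and has mean zero. It is not of the form $V(f)$, since the Fourier coefficients of $f$ would not tend to zero. Hence $r(\mathcal Z)$ is not closed, and it cannot be the tangent space of a submanifold of $\Gr$.
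\end{ex}

Even in Ruan's setting, $\DefF$ can accumulate on itself inside $\Gr$.

\begin{ex}
Let $C$ be the quotient of $\R\times\T^2\times\T^2$ by $(u,w,z)\mapsto(u+1,w,z-w)$. The one-form $\theta:=dz_2+u\,dw_2$ descends to $C$. Put $\omega_C:=du\wedge dw_1$. Its kernel is tangent to the fibration $(u,w_1):C\to\T^2$, so $C$ is integral. For small $t$, the embeddings $\Phi_t:=\mathcal X(t\theta,0)$ satisfy
\[
\Phi_t^*\omega=du\wedge(dw_1+t\,dw_2).
\]
These forms have rank two, so the submanifolds $\Phi_t(C)$ are coisotropic.

The group $SL(2,\mathbb Z)$ acts on $C$ by acting on $w$ and $z$ simultaneously. If $t$ is rational, then some element of this group pulls back $\omega_C$ to a non-zero multiple of $\Phi_t^*\omega$. Hence $\Phi_t(C)\in\DefF$. If $t$ is irrational, then the characteristic leaves of $\Phi_t(C)$ are not compact, so $\Phi_t(C)\notin\DefF$. It follows that $\DefF$ is not locally closed at $C$. In particular, it is not a submanifold of $\Gr$.
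\end{ex}

\section{Appendix}

Throughout the Appendix, $G$ is a complement to $T\F$ in $TC$, identified with the normal bundle of $\F$. We write $\nabla_VY=\pr_G[V,Y]$ for the Bott connection and $\Gamma(G)^\nabla$ for the space of its parallel sections. Then $\hh=\Gamma(T\F)\oplus\Gamma(G)^\nabla$.

\subsection{The proof of Prop.~\ref{prop:split}}\label{app:split}

In the Riemannian case, the argument is a center of mass construction in the spirit of \cite{grovekarcher}.

\smallskip
\emph{Step 1: the chart $e$.} In both cases, $\F$ has a transverse connection. It pulls back to a linear connection on $G$. Take its direct sum with any connection on $T\F$, and let $\exp$ be the exponential map of the resulting connection on $TC$. We use the chart $e(X)(x):=\exp_x(X(x))$.

Let $f$ be one of the local submersions defining $\F$. Its differential is parallel, so $f$ takes geodesics to geodesics. Hence
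\[
f\big(e(X)(x)\big)=\exp_{f(x)}\big(df(X(x))\big).
\]
Cover $C$ by finitely many relatively compact subsets of the domains of such submersions. For small $X$, the left hand side is locally constant along the fibers of $f$ if and only if $df(X)$ is. This is condition a) of Def.~\ref{def:split}.

\smallskip
\emph{Step 2: the complement $\kk$.} We define a continuous projection $A:\Gamma(G)\to\Gamma(G)^\nabla$ and set $\kk:=\ker A$.

Suppose first that $\F$ is Riemannian, of codimension $N$. Let $\widehat C\to C$ be the bundle of orthonormal frames $u:\R^N\to G_x$. The Bott connection lifts $\F$ to a foliation $\widehat\F$ of $\widehat C$. Molino's theorem \cite{molino}, applied to each component, states that the leaf closures of $\widehat\F$ are the fibers of an $O(N)$-equivariant fiber bundle $\widehat C\to B$. Denote the fibers by $L_b$. A section $Y$ of $G$ corresponds to the equivariant function $\widehat C\to\R^N:u\mapsto u^{-1}Y(x)$, and $Y$ is parallel exactly when this function is constant on each $L_b$. Fix an $O(N)$-invariant metric on $\widehat C$, and let $A$ be the average over the fibers $L_b$.

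Suppose next that the leaf through $x_0$ is dense. Evaluation at $x_0$ then identifies $\Gamma(G)^\nabla$ with a subspace $G_0\subset G_{x_0}$. Choose a projection $\pr_0:G_{x_0}\to G_0$, and let $A(Y)$ be the parallel section with value $\pr_0(Y(x_0))$ at $x_0$.

\smallskip
\emph{Step 3: the product decomposition.} We show that for $g$ close to $\Id$, there is a unique small $X\in\hh$ with $g\circ e(X)\in e(\kk)$, and that $X$ depends smoothly on $g$. Then
\[
g\mapsto\big(e^{-1}(g\circ e(X)),\,e^{-1}(e(X)^{-1})\big)
\]
is the local inverse required in condition b).

For $v\in T_xC$ in a fixed small disk bundle, put $\Theta_g(v):=\exp_x^{-1}(g(\exp_xv))\in T_xC$. Note that $\Theta_\Id$ is the identity. The condition on $X$ reads
\[
\pr_{T\F}(\Theta_g\circ X)=0,\qquad A\big(\pr_G(\Theta_g\circ X)\big)=0.
\]
By the implicit function theorem, for each small $y\in G_x$ there is a unique small $V_g(y)\in T_x\F$ with $\pr_{T\F}\Theta_g(V_g(y)+y)=0$. Set $\Theta'_g(y):=\Theta_g(V_g(y)+y)\in G_x$. We must have $X=V_g\circ Y+Y$, where $Y\in\Gamma(G)^\nabla$ solves $A(\Theta'_g\circ Y)=0$.

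In the case of a dense leaf, this is the equation $\pr_0\Theta'_g(y)=0$ for $y\in G_0$. In the Riemannian case, it is the family of equations
\[
\frac{1}{\mathrm{vol}(L_b)}\int_{L_b}u^{-1}\Theta'_g(uy)\,du=0,\qquad y\in\R^N,
\]
parametrized by the compact manifold $B$. In either case, the left hand side equals $y$ when $g=\Id$. So the finite dimensional implicit function theorem gives a unique small solution, depending smoothly on $g$ and $b$. In the Riemannian case, uniqueness implies that the solution $B\to\R^N$ is $O(N)$-equivariant, so it defines an element $Y\in\Gamma(G)^\nabla$. \qed

\subsection{The proof of Lemma~\ref{lem:forms}}\label{app:compact}

We fix a gauge by means of the leafwise Laplacian. The use of leafwise Hodge theory for foliations with compact leaves goes back to Hamilton \cite{hamilton}.

Keep the notation of the Riemannian case above. The leaves of $\widehat\F$ are the holonomy covers of the leaves of $\F$. They are now compact, so they coincide with the fibers $L_b$. On equivariant functions, $d_\nabla:\Gamma(G)\to\Omega^1(\F;G)$ is the differential along the fibers. Let $d_\nabla^*$ be its fiberwise adjoint. Then $d_\nabla^*$ takes values in $\kk$, and the fiberwise Laplacian $d_\nabla^*d_\nabla$ is an automorphism of $\kk$. We will also use that
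\begin{equation}\label{eq:lie}
\iota_V\pounds_Z\omega_C=\omega_C(\nabla_VZ,\cdot)\qquad\text{for }V\in\Gamma(T\F),\ Z\in\Gamma(G).
\end{equation}

\smallskip
\emph{Step 1: the gauge condition.} For $\eta\in\Omega^2(C)$ and small $Y\in\Gamma(G)$, define $\mathcal R(\eta,Y)\in\Omega^1(\F;G)$ by
\[
\omega_C\big(\mathcal R(\eta,Y)(V),y\big)=\eta\big(d(e(Y))(V),\,d(\exp_x)_{Y(x)}(y)\big),\qquad V\in T_x\F,\ y\in G_x.
\]
This expression is linear in $\eta$, and it vanishes if $e(Y)^*\eta$ is basic. It involves $Y$ only through $Y(x)$ and $\nabla_VY$, and it is affine in the latter. Since $\iota_V\omega_C=0$, the variation of the second argument on the right does not contribute to the derivative of $\mathcal R(\omega_C,\cdot)$ at $0$. By \eqref{eq:lie}, this derivative is $d_\nabla$.

We claim that, for $\eta$ close to $\omega_C$, the equation
\begin{equation}\label{eq:gauge}
d_\nabla^*\mathcal R(\eta,Y)=0
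\end{equation}
has a unique small solution $Y=Y(\eta)\in\kk$, which depends smoothly on $\eta$.

On each fiber $L_b$, \eqref{eq:gauge} is a quasilinear second order system for an $\R^N$-valued function of mean zero, and it contains no derivatives transverse to $L_b$. Its linearization at $(\omega_C,0)$ is the Laplacian, which is an isomorphism $C_0^{2,1/2}\to C_0^{0,1/2}$ between H\"older spaces of functions of mean zero. By the Banach space implicit function theorem and compactness of $B$, there is a neighborhood of $\omega_C$ on which \eqref{eq:gauge} has a unique $C^{2,1/2}$-small solution on every fiber. After shrinking this neighborhood once, the linearization at the solution is elliptic and invertible. By Schauder theory, the solution is smooth on $L_b$, and the linearization is an isomorphism $C_0^{k+2,1/2}\to C_0^{k,1/2}$ for every $k$. Now apply the implicit function theorem in these spaces, at the solution already found. It shows that the solution depends smoothly on $b$, and on $t$ if $\eta=\eta_t$ is a smooth curve. By uniqueness, it is $O(N)$-equivariant. This proves the claim.

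\smallskip
\emph{Step 2: a chart for $\mathcal B$.} Consider the closed affine subspaces
\[
\mathcal B_{bas}:=\{\eta\in\mathcal B:\eta\text{ is basic}\}\ \subset\ \mathcal L:=\{\eta\in\mathcal B:d_\nabla^*\mathcal R(\eta,0)=0\}.
\]
For $Z\in\kk$, the form $\pounds_Z\omega_C$ is exact, and $\mathcal R(\pounds_Z\omega_C,0)=d_\nabla Z$ by \eqref{eq:lie}. Hence each $\eta\in\mathcal B$ can be written uniquely as $\eta=\Pi(\eta)+\pounds_Z\omega_C$, with $\Pi(\eta)\in\mathcal L$ and $Z\in\kk$. The projection $\Pi$ is continuous and affine. We claim that
\[
\Xi:\mathcal B\to\kk\times\mathcal L:\eta\mapsto\big(Y(\eta),\,\Pi(e(Y(\eta))^*\eta)\big)
\]
is a local diffeomorphism at $\omega_C$.

Let $(Y,\eta')$ be close to $(0,\omega_C)$. A form $\eta$ close to $\omega_C$ satisfies $\Xi(\eta)=(Y,\eta')$ if and only if
\begin{equation}\label{eq:inverse}
\eta=(e(Y)^{-1})^*(\eta'+\pounds_Z\omega_C)
\end{equation}
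for some $Z\in\kk$, and $(\eta,Y)$ solves \eqref{eq:gauge}. By \eqref{eq:lie}, we have
\[
\mathcal R\big((e(Y)^{-1})^*\pounds_Z\omega_C,Y\big)=M_Y\circ d_\nabla Z,
\]
where $M_Y$ is the endomorphism of $G$ defined by
\[
\omega_C(M_Y(z),y)=\omega_C\big(z,\,d(e(Y))^{-1}d(\exp_x)_{Y(x)}(y)\big),\qquad y,z\in G_x.
\]
It depends smoothly on $Y$, and $M_0=\Id$. So for $\eta$ as in \eqref{eq:inverse}, equation \eqref{eq:gauge} becomes
\begin{equation}\label{eq:linear}
d_\nabla^*(M_Y\circ d_\nabla Z)=-d_\nabla^*\mathcal R\big((e(Y)^{-1})^*\eta',Y\big).
\end{equation}
On each fiber, this is a linear elliptic system for $Z$ whose operator is close to the Laplacian. As in Step 1, it has a unique solution $Z\in\kk$, which depends smoothly on $(Y,\eta')$ and vanishes at $(0,\omega_C)$. Inserting it in \eqref{eq:inverse} gives a smooth local inverse of $\Xi$.

\smallskip
\emph{Step 3: conclusion.} Restrict $\Xi$ to a neighborhood of $\omega_C$ on which it is a diffeomorphism. Define the submanifold $\mathcal P:=\Xi^{-1}(\kk\times\mathcal B_{bas})$, and put $g_\eta:=e(Y(\eta))$. If $\eta'$ is basic, then the right hand side of \eqref{eq:linear} vanishes. Hence $Z=0$ and
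\[
\Xi^{-1}(Y,\eta')=(e(Y)^{-1})^*\eta'.
\]
This proves i). For ii), write $g=e(Y)\circ e(X)$ with small $Y\in\kk$ and $X\in\hh$. Since $e(X)$ preserves $\F$, the form $\eta':=e(Y)^*\eta$ is basic. It is also close to $\omega_C$, so $\eta=\Xi^{-1}(Y,\eta')$ lies in $\mathcal P$. \qed

\end{document}
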